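\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Entanglement and secret correlations have the same\\ percolation threshold in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A lattice of biased secret bits, like a lattice of weakly entangled pairs, can connect distant nodes at link strengths where ordinary percolation fails. We determine the best possible threshold for both problems on $\Z^d$, to leading order in $d$. If $1-q$ is the largest probability, or squared Schmidt coefficient, of a link, both thresholds are $q\sim z_*^2/(4d^2)$, where $z_*=0.6083\ldots$ solves $\sum_{k\ge1}z^k/\sqrt{k!}=1$. The main step is a converse valid for all local operations and classical communication. It shows that, to leading order, no quantum protocol improves on a classical strategy in which each intermediate node announces one parity bit.
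\end{abstract}

\maketitle

Secret-key agreement by public discussion \cite{mau93} runs parallel to the manipulation of entanglement by local operations and classical communication (LOCC), with secret bits (sbits) in the role of Bell pairs (ebits) \cite{CP02}. Ac\'in, Cirac and Lewenstein showed that, in a network of partially entangled pairs, converting each link into an ebit and relying on bond percolation is not optimal \cite{ACL07}. Leverrier and Garc\'ia-Patr\'on found the same effect for biased secret bits \cite{LG11}. On a honeycomb lattice with doubled links, they lowered the required bias parameter from $0.1792$ to $0.1736$.

These works compare particular protocols. Multipartite measurements later gave further gains on planar lattices \cite{PCL10}. Concurrence percolation \cite{MGH21} predicts still lower values, but its rules are not known to be realizable by LOCC on general lattices \cite{MGH21,KP26}. The minimum entanglement that a link must carry, whatever the protocol, is listed as an open problem in \cite{PCL10,PLC13,RRP26}. Without it, one cannot tell whether the analogy of \cite{LG11} survives when both sides use their best strategies.

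Here we find this minimum on high-dimensional hypercubic lattices and show that the analogy does survive. The main contribution is a converse for arbitrary LOCC protocols with the exact leading constant (Section \ref{converse}). Section \ref{achieve} shows that a classical strategy attains it. Section \ref{2d} applies that strategy to the lattice of \cite{LG11}.

\section{Secret-key and quantum networks}

In a \emph{secret-key network}, the two ends of each edge $e$ know a variable $X_e$ with a finite alphabet. These variables are independent, identically distributed and unknown to Eve. The value $0$ has probability $1-q$, with $q\le1/2$. In the corresponding \emph{quantum network}, each edge carries the state $\sum_a\sqrt{P(a)}\ket{aa}$.

A protocol involves finitely many nodes and rounds, and its success is publicly declared. Let $P_{\rm sec}(A,B)$ and $P_{\rm ent}(A,B)$ be the suprema of the probabilities of creating an sbit, respectively an ebit, between $A$ and $B$. A resource \emph{percolates} if this probability is bounded below by a positive constant over all pairs $A\neq B$.

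\subsection{The parity strategy}

Both ends of a link first replace $X_e$ by the bit $\one[X_e\ne0]$. Fix a finite connected subgraph containing $A$ and $B$, and let $(\partial X)_v$ be the sum modulo 2 of the bits on its edges at $v$. Every node other than $A$ and $B$ announces this parity. The parities sum to zero, so $B$ can compute $(\partial X)_A$. Then $A$ removes the remaining bias by rejection, which succeeds with twice the conditional probability of the rarer value \cite{CP02}. If $\mu$ is the law of $\partial X$ and $\delta_v$ is the indicator of $v$, the success probability is
\begin{equation}\label{par}
\sum_s\min\{\mu(s),\mu(s+\delta_A+\delta_B)\}.
\end{equation}
Let $P_{\rm par}(A,B)$ be its supremum over subgraphs. Raising $q$ amounts to adding independent noise to the bits, so \eqref{par} is nondecreasing in $q$.

On a chain, this is the protocol of \cite{LG11}. In general, Eve faces the decoding problem of a cycle code or toric code \cite{DZ97,DKLP02}.

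\subsection{From sbits to ebits}

The next lemma is a version of the bound of localizable entanglement by correlations \cite{VPC04}. It uses the choice of basis from \cite{WSHV00}.

\begin{lem}\label{lift}
On every network, $P_{\rm par}\le P_{\rm sec}\le P_{\rm ent}$.
\end{lem}

\begin{proof}
Run a classical protocol on the quantum network. Each message comes from a measurement that is diagonal in the Schmidt basis, with the square roots of the conditional message probabilities as Kraus operators. The output bits are written coherently in ancillas. After a successful transcript, the global state is $\phi_0+\phi_1$, where both output bits equal $k$ in $\phi_k$, and $\|\phi_0\|=\|\phi_1\|$.

Take a node $v\neq A,B$. The reduced operators of $\phi_0$ and $\phi_1$ at $v$ differ by a traceless Hermitian operator. This operator has zero diagonal in the Fourier transform of its eigenbasis. If $v$ measures in that basis, the two components keep equal norms for every outcome. Once all such nodes have measured in turn, $A$ and $B$ hold a pure state whose squared Schmidt coefficients are at most $1/2$. It converts to an ebit with certainty \cite{Nie99}.
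\end{proof}

\subsection{Main result}

Let $z_*=0.6083\ldots$ be the positive solution of
\begin{equation}\label{series}
\sum_{k\ge1}\frac{z^k}{\sqrt{k!}}=1,
\end{equation}
and let $|\cdot|$ be the graph distance on $\Z^d$.

\begin{theo}\label{main}
(a) For each $z<z_*$ there are $d_0$ and $a>0$ such that, if $d\ge d_0$ and $2d\sqrt q\le z$, then
\[
P_{\rm ent}(A,B)\le4e^{-a(|A-B|-1)}.
\]
The same bound holds for the average concurrence of the two-qubit output of any LOCC protocol.

(b) For each $z>z_*$ there is $d_0$ such that, if $d\ge d_0$ and $2d\sqrt q\ge z$, then $\inf_{A\ne B}P_{\rm par}(A,B)>0$.
\end{theo}

By Lemma \ref{lift}, the optimal thresholds for secrecy and for entanglement both equal
\begin{equation}
q=(1+o(1))\frac{z_*^2}{4d^2}\approx\frac{0.0925}{d^2},
\end{equation}
whatever the alphabet of the links. For qubit links, the critical concurrence is asymptotic to $z_*/d$. By comparison, link-by-link conversion needs $q\sim1/(4d)$, since the bond threshold is asymptotic to $1/(2d)$ \cite{Kes90}. Concurrence percolation on the Bethe lattice of degree $2d$ also needs $q$ of order $1/d$ \cite{MGH21}.

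The factor $\sqrt{k!}$ arises because $k$ steps along distinct axes reach the same node in $k!$ orders. Without it, \eqref{series} would give $1/2$. Short cycles thus affect the leading constant, which they do not in bond percolation.

\section{A limit for all quantum protocols}\label{converse}

\subsection{Two copies of the network}

Fix a protocol, and let $\psi=\sum_x\sqrt{P(x)}\ket{x}$ be the state of the finitely many links that it touches. All other links are given the label $0$. Refine the protocol by measuring every system other than the two output qubits. By convexity, this cannot lower the average concurrence. Each outcome $t$ now has a product Kraus operator $M_t=\bigotimes_vM_{v,t}$ with values in $\mathbb C^2\otimes\mathbb C^2$, and $\sum_tM_t^\dagger M_t=\openone$.

Let $\Omega(\phi,\phi')=\phi^T(\sigma_y\otimes\sigma_y)\phi'$. This bilinear form satisfies $|\Omega(\phi,\phi')|\le\|\phi\|\|\phi'\|$, and the average concurrence \cite{Woo98} is
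\[
\bar C=\sum_t|\Omega(M_t\psi,M_t\psi)|.
\]
Note that $\bar C$ is at least the probability of an ebit.

Given two configurations $x,x'$, draw a \emph{red} edge on $e$ if $x_e\ne0$ and a \emph{blue} edge if $x'_e\ne0$. A link may carry both, and they then count as two edges. Let $\mathcal C$ be the component of $A$ in this colored graph. Let $\iota$ be the involution that exchanges $x_e$ and $x'_e$ on every link touching $\mathcal C$, as in disagreement percolation \cite{vdB93}. A \emph{rectangle} is a set of pairs $(x,x')$ of the form $R\times R'$.

\begin{lem}\label{rect}
Let $h(x,x')\in\{0,1\}$ be invariant under $\iota$, with $h=1$ whenever $B\in\mathcal C$. If $h=\sum_j\pm\one_{R_j\times R'_j}$, then
\[
\bar C\le\sum_j\sqrt{P(R_j)P(R'_j)}.
\]
\end{lem}

\begin{proof}
The number $\Omega(M_t\ket x,M_t\ket{x'})$ is a product of one factor per node, each depending only on the labels at that node. Under exchange of the two copies, the factors at $A$ and $B$ are antisymmetric and the others are symmetric. The map $\iota$ exchanges the copies at the nodes of $\mathcal C$, changes nothing at other nodes, and preserves $P(x)P(x')$. If $h=0$, then $B\notin\mathcal C$, so $\iota$ reverses the sign. The pairs with $h=0$ therefore cancel in $\Omega(M_t\psi,M_t\psi)$.

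With $\psi_R=\sum_{x\in R}\sqrt{P(x)}\ket x$, we get
\[
|\Omega(M_t\psi,M_t\psi)|\le\sum_j\|M_t\psi_{R_j}\|\,\|M_t\psi_{R'_j}\|.
\]
Sum over $t$ and apply the Cauchy--Schwarz inequality.
\end{proof}

Because of the square roots, each specified edge weighs $\sqrt q$, which is of order $1/d$, and has about $2d$ possible positions. Listing all of $\mathcal C$ would thus pay for every side branch and lose the constant. We build a decomposition that specifies neither the last edge of a branch nor the order of steps within a short path.

\subsection{The exploration}

Fix $z<z_*$. Choose $\lambda>1$ and an integer $K\ge2$ such that the numbers $\omega_k=\lambda z^k/\sqrt{k!}$ satisfy
\begin{equation}\label{rho}
\rho:=\sum_{k\ge1}\omega_k+99\vartheta<1,\qquad\vartheta:=\sum_{k>K/2}\omega_k.
\end{equation}

A \emph{run} is a monochromatic path of length $k\in[1,K]$ whose steps lie along $k$ distinct axes. If it goes from $v$ to $w$, its \emph{cube} $[v,w]$ consists of the $2^k$ nodes on shortest lattice paths from $v$ to $w$. Write $\deg_r$ and $\deg_b$ for the red and blue degrees, and $\deg$ for their sum. Fix an order on the pairs $(v,w)$ with $|v-w|\le K$ in which more distant pairs come first.

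Start from $U_0=\{A\}$. At step $i$, call $(v,w)$ \emph{available} if $v\in U_{i-1}$, $\deg w\ge2$, and some run from $v$ to $w$ meets $U_{i-1}$ only at $v$. Let $(v_i,w_i)$ be the first available pair, and put $k_i=|v_i-w_i|$. Its color $c_i$ is red if such a red run exists, and blue otherwise. Set $U_i=U_{i-1}\cup[v_i,w_i]$.

The process stops after $n$ steps, when no pair is available. Put $U=U_n$, and call $\sigma=(v_i,w_i,c_i)_{i\le n}$ the \emph{record}. Let $h=1$ if $U$ contains $B$ or a neighbor of $B$, and $h=0$ otherwise.

This $h$ satisfies Lemma \ref{rect}. Indeed, $\iota$ preserves degrees and keeps runs monochromatic, so it preserves every $U_i$. If a colored path joins $A$ to $B$, its interior nodes have degree at least 2. They all lie in $U$, since otherwise a single edge would still be available.

From now on we consider only records that occur for some $(x,x')$. They have three properties.

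(R1) If $h=1$, then $n\ge(|A-B|-1)/K$. Also, $|U|\le1+2^Kn$.

(R2) Suppose $v_j=w_i$ and $c_j=c_i$. Then either $k_i+k_j>K$, or the two runs share an axis. Otherwise their concatenation would have given a longer available pair at step $i$.

(R3) A record is determined by its unordered set of triples. To see this, suppose two records with the same set first differ at step $i$. The pair chosen at that step by either record occurs later in the other. It was then already available at step $i$ in the other exploration. So each of the two pairs precedes the other, which is impossible.

\subsection{Decomposition into rectangles}

Fix a record $\sigma$. For a node $w$, let $F^r_w$ be the following event: for some $i\le n+1$, a red run goes from a node $v\in U_{i-1}$ to $w$ and meets $U_{i-1}$ only at $v$, and $(v,w)$ precedes $(v_i,w_i)$. The last requirement is omitted for $i=n+1$. This event depends only on $x$. Define $F^b_w$ in the same way for blue.

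The exploration has record $\sigma$ exactly when:
\begin{itemize}
\item[(i)] for every $i$, a run of color $c_i$ goes from $v_i$ to $w_i$ and meets $U_{i-1}$ only at $v_i$, and no such red run exists if $c_i$ is blue;
\item[(ii)] $\deg w_i\ge2$ for every $i$;
\item[(iii)] neither $F^r_w$ nor $F^b_w$ holds at any node $w$ with $\deg w\ge2$.
\end{itemize}
Condition (i) defines a rectangle. We treat (ii) and (iii) node by node.

Let $V$ be the set of all $v_i$ and $w_i$. A node of $V$ is \emph{regular} if it equals $w_i=v_j$ with $c_i\ne c_j$. There, (i) implies degree at least 2, so (ii) and (iii) reduce to a rectangle condition. At each of the $I(\sigma)$ irregular nodes of $V$, we split into nine cases according to $\min(\deg_r,2)$ and $\min(\deg_b,2)$. Each case again gives a rectangle.

At a node $w\notin V$, the indicator of (iii) equals
\begin{align}
&\big(1-\one[F^r_w,\deg_rw\ge2]\big)\big(1-\one[F^b_w,\deg_bw\ge2]\big)\nonumber\\
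&\quad\times\big(1-\one[F^r_w]\,\one[\deg_bw\ge1]\nonumber\\
&\qquad\qquad-\one[\deg_rw\ge1,\text{not }F^r_w]\,\one[F^b_w]\big).\label{tips}
\end{align}
The first line is the indicator of a rectangle. We expand the last bracket at every $w\notin V$. Call $w$ a \emph{red tip} if its second term is chosen, and a \emph{blue tip} if its third term is chosen. This writes $\one[\text{record}=\sigma]$ as a signed sum of rectangles, indexed by one of $9^{I(\sigma)}$ cases and by a colored set $Y$ of tips.

Call $w_i$ a \emph{leaf} if it differs from every $v_j$, and let $\ell(\sigma)$ be the number of leaves. Let $j_w$ be the number of lattice neighbors of $w$ in $U$, and put $\eta=2d^{-1/8}$.

\begin{lem}\label{cost}
Each of these rectangles satisfies
\[
\sqrt{P(R)P(R')}\le\eta^{\ell(\sigma)+|Y|}\prod_{i}\sqrt{k_i!\,q^{k_i}}\prod_{w\in Y\setminus U}\sqrt{j_wq}.
\]
\end{lem}

\begin{proof}
The product $P(R)P(R')$ is the probability of $R\times R'$ when red and blue edges are present independently, each with probability at most $q$. For any pair in the rectangle, we exhibit three disjoint families of colored edges.

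\emph{Witnesses.} For each $i$, choose a run as in (i). All its nodes except the first lie in $U_i\setminus U_{i-1}$. These runs are therefore edge-disjoint, and each node is a non-initial node of at most one of them.

\emph{Anchors.} A tip $w\notin U$ is joined to $U$ by an edge of its own color. For example, if it is red, $F_w^r$ gives a red run from $U$ to $w$. Let $u$ be the node that follows the last visit of this run to $U$. If $u\ne w$, then $F^r_u$ holds and $\deg_ru\ge2$, contradicting the first line of \eqref{tips} at $u$. Choose one such edge for each of the $m_0$ tips outside $U$. These anchors are distinct, and none is a witness edge.

\emph{Spare edges.} Consider the $m=\ell(\sigma)+|Y|$ leaves and tips. Each is incident to an edge outside the witnesses:
\begin{itemize}
\item A leaf has degree at least 2 but only one witness edge.
\item A tip in $U$ has edges of both colors. It lies on at most one witness, because it is not in $V$.
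\item A tip outside $U$ has an edge of the color opposite to its own, and this edge is not an anchor either.
\end{itemize}
At most $m_0$ nodes of $U$ touch an anchor. So at least $\max(m_0,m-m_0)\ge m/2$ of the $m$ nodes have an edge that is neither a witness edge nor an anchor. An edge serves at most two nodes. We can thus choose $\lceil m/4\rceil$ distinct such edges, attached to distinct leaves or tips.

There are at most $\prod k_i!$ choices of witnesses, $\prod j_w$ choices of anchors, and $2^m(4d)^{\lceil m/4\rceil}$ choices of spare edges. Since $4dq\le1/d$, the union bound gives
\[
P(R)P(R')\le2^md^{-m/4}\prod_ik_i!\,q^{k_i}\prod_{w\in Y\setminus U}j_wq,
\]
which implies the claim.
\end{proof}

We now sum over $Y$. Since $\sum_wj_w\le2d|U|$ and $2d\sqrt q<1$, the tips contribute at most
\[
(1+2\eta)^{|U|}\prod_{w\notin U}\big(1+2\eta\sqrt{j_wq}\big)\le e^{4\eta|U|}.
\]
By (R1), this is at most $2\lambda^{n/2}$ for large $d$. Lemma \ref{rect} and (R1) then give
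\begin{align}
\bar C&\le2\lambda^{-(|A-B|-1)/(2K)}\,Z,\label{CZ}\\
Z&:=\sum_\sigma9^{I(\sigma)}\eta^{\ell(\sigma)}\prod_i\lambda\sqrt{k_i!\,q^{k_i}}.\nonumber
\end{align}

\subsection{Summing over records}

It remains to prove that $Z\le2$ for large $d$. Make run $j$ a child of run $i$ if $v_j\in U_i\setminus U_{i-1}$, and a child of the root if $v_j=A$. By (R3), distinct records give distinct trees.

Charge a factor 9 to each run whose endpoint is irregular. Charge another factor 9 to each run that does not start at the endpoint of a parent run. These charges cover $9^{I(\sigma)}$. Charge a factor $\eta$ to each run whose endpoint is a leaf.

From a given node, runs of length $k$ have at most $(2d)^k/k!$ possible endpoints. For a given color, their total weight is therefore at most
\[
\frac{(2d)^k}{k!}\,\lambda\sqrt{k!\,q^k}\le\omega_k.
\]
At most a fraction $K^2/d$ of these endpoints use an axis from a prescribed set of $K$ axes.

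Call a run \emph{short} if $k\le K/2$, and \emph{long} otherwise. For a given run, let $T$ be the total weight of its possible families of descendants, including the charges at its own endpoint. Put $\tau=\sqrt\eta$. We claim that
\begin{equation}\label{claim}
T\le\tau\ \text{ (short runs)},\qquad T\le10\tau\ \text{ (long runs)}.
\end{equation}

We use induction on the number of generations allowed. With no descendants, $T\le9\eta\le\tau$. Now assume \eqref{claim} for the children. A child with given color and starting node, together with its descendants, then has total weight at most
\[
y:=\tau\Big(\sum_k\omega_k+9\vartheta\Big)\le\tau.
\]
There are three cases.

\emph{A single child, at the endpoint, of the opposite color.} The endpoint is regular, and the contribution is at most $y$.

\emph{A single child, at the endpoint, of the same color.} For a long parent, the contribution is at most $9y$. For a short parent, (R2) forces the child to be long or to share an axis with it. The contribution is then at most $90\tau(\vartheta+K^2/d)$.

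\emph{All other families.} Either the endpoint is a leaf, or there are at least two children. A child has at most $2^K$ starting nodes, two colors and a starting charge of at most 9. With $\xi=18\cdot2^Ky=O(\tau)$, the contribution is at most
\[
9\eta e^{\xi}+9(e^{\xi}-1-\xi)=O(\tau^2).
\]

Adding the three cases gives $T\le\tau(\rho+o(1))$ for short runs and $T\le10\tau(\rho+o(1))$ for long runs. The error terms tend to zero as $d\to\infty$, uniformly in the number of generations. Since $\rho<1$, this proves \eqref{claim}.

Finally, the children of the root give $Z\le e^{18y}\le2$. With \eqref{CZ}, this proves Theorem \ref{main}(a) with $a=(\ln\lambda)/(2K)$. \hfill$\square$

Only the product form of the operators $M_t$ was used, so the bound also covers separable operations.

\section{The parity strategy attains the limit}\label{achieve}

In this section the links are bits. Let $\mu$ be the law of $\partial X$ on the infinite lattice, and $\mu^A$ the law of $\partial X+\delta_A$. We use two lemmas, proved in the Appendix.

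\begin{lem}\label{paths}
Let $z>z_*$ and $q=(z/2d)^2$. For large $d$, there is a random infinite self-avoiding path from $0$, with edges colored red or blue, with the following property. If $S,S'$ are the sets of red edges of two independent copies, then $\E\,q^{-|S\cap S'|}<\infty$. The same holds for blue.
\end{lem}

\begin{lem}\label{boundary}
For almost every $q\in(0,1/2)$ and all $A\ne B$,
\[
P_{\rm par}(A,B)\ge\int\min(d\mu^A,d\mu^B).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(b)]
First take $q=(z'/2d)^2$ with $z_*<z'<z$, and apply Lemma \ref{paths}. Let $S$ be either color class, independent of $X$. On a finite set of edges, the density of the law of $X+S$ with respect to that of $X$ has second moment at most
\[
\E\Big[\Big(\frac{(1-q)^2}{q}+\frac{q^2}{1-q}\Big)^{|S\cap S'|}\Big]\le\E\,q^{-|S\cap S'|}.
\]
These densities form an $L^2$-bounded martingale. Hence the law of $\partial(X+S)$ is absolutely continuous with respect to $\mu$, for both colors.

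The boundaries of the two color classes sum to $\delta_0$. The law obtained for blue is therefore absolutely continuous with respect to both $\mu$ and $\mu^0$. So $\mu$ and $\mu^0$ are not mutually singular. This remains true when independent noise is added, that is, for every larger $q$.

Now choose $q$ between $(z'/2d)^2$ and $(z/2d)^2$ such that Lemma \ref{boundary} holds. Let $g_A$ be the density of the absolutely continuous part of $\mu^A$ with respect to $\mu$, viewed as a function of $X$. The $g_A$ are translates of $g_0$, and $\E g_0>0$. Approximating $g_0$ in $L^1$ by functions of finitely many bits gives
\[
P_{\rm par}(A,B)\ge\E\min(g_A,g_B)\longrightarrow\E\min(g_0,\tilde g_0)>0
\]
as $|A-B|\to\infty$, where $\tilde g_0$ is an independent copy of $g_0$. Up to translation there are finitely many remaining pairs, and \eqref{par} is positive for each. Monotonicity in $q$ completes the proof.
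\end{proof}

\section{Two-dimensional case}\label{2d}

On planar lattices, the parity strategy can be analyzed with the information-percolation method of \cite{PW18,AB18}. Let $b$ be a uniform bit. Let $C$ be uniform among the edge sets of the chosen subgraph with $\partial C=b(\delta_A+\delta_B)$. The boundary of $C+X$ is a sufficient statistic for $b$. So \eqref{par} is twice the least error probability for guessing $b$ from $C+X$.

The erasure channel with erasure probability $4q(1-q)$ is less noisy than the binary symmetric channel with error probability $q$, and this order is preserved under products \cite{PW18}. With erasures in place of errors, $b$ stays uniform whenever an erased path joins $A$ to $B$. Fano's inequality then gives
\[
h_2\big(P_{\rm par}(A,B)/2\big)\ge\mathbb P_{4q(1-q)}(A\leftrightarrow B),
\]
where $h_2$ is the binary entropy and the right side refers to bond percolation. By Lemma \ref{lift}, both resources percolate on the square and honeycomb lattices once $4q(1-q)$ exceeds the bond threshold \cite{Gri99}.

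The doubled honeycomb lattice of \cite{LG11} has $q=p(2-p)$ and bond threshold $1-2\sin(\pi/18)$. Percolation thus occurs already at
\begin{equation}
p=0.1086.
\end{equation}
This compares with $0.1736$ in \cite{ACL07,LG11}, and with about $0.166$ if the numerical honeycomb threshold of \cite{PCL10} is applied to the doubled links. On the square lattice, $q=0.1465$ suffices, compared with about $0.196$ in \cite{PCL10}.

\section{Conclusion}

On high-dimensional hypercubic lattices, the best quantum protocol and the best classical protocol need the same link strength to leading order. That strength is fixed by \eqref{series} and is reached by announcing parities. The analogy of \cite{LG11} therefore extends from particular protocols to the optimal thresholds.

The theorem is asymptotic, and we have not optimized $d_0$. It does not decide whether the two thresholds coincide in a fixed dimension. The planar values above are sufficient conditions only.

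\appendix
\section*{Appendix}

\subsection{Proof of Lemma \ref{paths}}

The second-moment method for random paths is standard in oriented percolation and path detection \cite{CD83,ACHZ08}. Here the colors must be balanced so as to recover \eqref{series}.

\emph{Parameters.} Choose $\varepsilon>0$ and $K$ such that $z_1=(1-\varepsilon)z$ satisfies $\sum_{k=1}^Kz_1^k/\sqrt{k!}>1$. The $N$th power of this sum has at most $(N+1)^K$ multinomial terms. For large $N$, we can therefore find $n_1+\dots+n_K=N$ with
\begin{equation}\label{type}
\mathcal N\prod_k\Big(\frac{z_1^k}{\sqrt{k!}}\Big)^{n_k}\ge2,\qquad\mathcal N=\frac{N!}{\prod_kn_k!}.
\end{equation}
Put $L=\sum_kkn_k$ and $m=4L+6$. Reserve $m$ disjoint classes of $D=\lfloor\varepsilon d/m\rfloor$ axes each. Call the other $f\ge(1-\varepsilon)d$ axes \emph{free}.

The number $\Gamma=(D\sqrt q)^{-m}$ has a finite positive limit as $d\to\infty$. Fix $J$ such that $4^{-J}\Gamma\le1/8$ for large $d$. Implied constants below may depend on these parameters, but not on $d$.

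\emph{The path.} It alternates between independent bodies and tags.

A \emph{body} consists of $J$ independent blocks. A block has $2N$ runs, alternately red and blue. The lengths of its red runs are a uniformly random arrangement of the multiset containing $n_k$ copies of each $k$. The lengths of its blue runs are an independent such arrangement. Independently of the colors, the $n=2LJ$ steps of the body follow distinct, uniformly chosen free axes, with uniform signs.

A \emph{tag} has $m$ steps, alternately red and blue. Its $i$th step is in the positive direction of a uniformly chosen axis of class $i$.

The sum of the reserved coordinates increases at every tag step, so the path is self-avoiding. Take two independent copies, and give each shared red edge the weight $1/q$. The argument for blue is identical.

\emph{A pair of bodies with arbitrary starting nodes.} Fix the first body. Suppose the first and last shared red edges of the second body are its steps $i$ and $j$. These $r=j-i+1$ steps use distinct axes and join two nodes of the first body. This leaves $O(1)$ sequences of directions, each of probability $O(d^{-r})$. Every block has $L$ steps of each color, so at most $r/2+L$ of the $r$ steps are red. Their weight is thus $O(d^{r+2L})$. Summing over $i$ and $j$, the expected weight is at most some $\Lambda=O(d^{2L})$, uniformly in the starting nodes. We may take $\Lambda\ge1+1/\Gamma$.

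\emph{A pair of bodies with a common start.} Let $\beta$ be the expected weight restricted to the event that they also end together. On this event their direction sequences are permutations of each other, which has probability $O(d^{-n})$.

If the red edge sets differ, the weight is at most $q^{1-n/2}$, and the contribution is $O(d^{-2})$. If they agree, the color patterns agree too, because the position of an edge in a body is fixed by its distance from the start. The bodies can then differ only by reordering steps within blue runs. By \eqref{type} and $2f\sqrt q\ge z_1$, this case contributes at most
\[
(1+o(1))\frac{\prod_k(k!)^{Jn_k}}{\mathcal N^{2J}(2f)^{n}q^{n/2}}\le(1+o(1))\,4^{-J}.
\]
Hence $\Gamma\beta\le1/4$ for large $d$.

\emph{Synchronous intervals.} Measure time by the number of tag steps taken. Call a time \emph{synchronous} if the two paths have the same reserved coordinates at that time. An edge can be shared only inside a maximal interval of synchronous times. Such an interval contains bodies separated by complete common tags, with at most one incomplete tag at each end.

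A stretch of $s<m$ common tag steps has probability $D^{-s}$ and weight at most $q^{-(s+1)/2}$. So each incomplete tag contributes a factor $O(d)$.

At the end of a body, the paths are either \emph{together} at one node or \emph{apart}. Consider the expected weight of one further common tag and the next body.
\begin{itemize}
\item Starting together, it is at most $\Gamma\beta$ for ending together and at most $\Gamma\Lambda$ for ending apart.
\item Starting apart, the tags share no edge, and the total is at most $D^{-m}\Lambda$.
\end{itemize}
Give the two states the values $1$ and $\delta=1/(4\Gamma\Lambda)$. Since $m>4L$, we have $D^{-m}\Lambda\le\delta/2$ for large $d$. Each transition therefore at least halves the weighted value. Summing over the number of bodies gives at most $2\Lambda/\delta=O(d^{4L})$. Including the two ends, an interval has conditional expected weight at most $\Theta=O(d^{4L+2})$.

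\emph{Returns.} Let $u_j$ be the largest point probability of a $j$-step oriented walk in $D$ dimensions. It is nonincreasing in $j$, and $u_j\le1/D$. Counting the steps that fall in a fixed half of the axes shows that $u_j=O(j^{-1/2})$, uniformly in $D\ge2$.

When an interval ends, the paths differ in one class, and they keep differing for the next $m-1$ tag steps. After $s\ge m$ steps, every class has made at least $\lfloor s/m\rfloor$ new independent steps. The conditional probability of a further interval is thus at most
\[
\pi:=m\sum_{j\ge1}u_j^m\le mD^{3-m}\sum_{j\ge1}u_j^3=O(d^{-4L-3}).
\]
So $\pi\Theta<1$ for large $d$, and
\[
\E\,q^{-|S\cap S'|}\le\Theta\sum_{j\ge0}(\pi\Theta)^j<\infty.\qquad\square
\]

\subsection{Proof of Lemma \ref{boundary}}

We differentiate an entropy, as in the area theorems of coding theory \cite{MMRU09}. Let $Q$ be a box, with internal edge set $E(Q)$ and $b_Q$ boundary edges. Define
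\begin{align*}
\mathcal S_Q&=\sigma\big((\partial X)_v:v\in Q\big),&\mathcal S&=\sigma(\partial X),\\
\mathcal T_Q&=\sigma\big(\partial X,\,(X_e)_{e\notin E(Q)}\big),&\mathcal T&=\textstyle\bigcap_Q\mathcal T_Q.
\end{align*}
Then $\mathcal S_Q\subset\mathcal S\subset\mathcal T\subset\mathcal T_Q$.

For a finite edge set $\gamma$, the law of $X+\gamma$ has density
\[
r_\gamma=\prod_{e\in\gamma}\Big(\frac q{1-q}\Big)^{1-2X_e}
\]
with respect to that of $X$. Let $\gamma$ be a path from $A$ to $B$. The success probability \eqref{par} on a large box $Q$ equals $\E\min(1,\E[r_\gamma|\mathcal T_Q])$. By backward martingale convergence, it tends to $\E\min(1,\E[r_\gamma|\mathcal T])$. The integral in the lemma equals $\E\min(1,\E[r_\gamma|\mathcal S])$. It thus suffices to show that, for almost every $q$,
\begin{equation}\label{ST}
\E[r_\gamma|\mathcal T]=\E[r_\gamma|\mathcal S]\quad\text{for all finite }\gamma.
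\end{equation}

Put $\mathcal D_e(\mathcal G)=-\E\ln\E[r_e|\mathcal G]$. This lies between $0$ and $\ln\frac{1-q}q$, and it increases with $\mathcal G$ by Jensen's inequality. Let $W$ be a linear function of finitely many bits, with law $\nu$. Let $\nu^e$ be its law after flipping $X_e$. Then $d\nu/dq=\sum_e(\nu^e-\nu)/(1-2q)$. Since flipping is an involution, it follows that
\[
\frac{dH(W)}{dq}=\frac1{1-2q}\sum_e\mathcal D_e(\sigma(W)).
\]

Apply this to the parities on $Q$ computed without the boundary edges, and to those computed with them. The two entropies differ by at most $b_Q\ln2$. On any interval $[q_1,q_2]\subset(0,1/2)$, we obtain
\[
\int_{q_1}^{q_2}\sum_{e\in E(Q)}\big[\mathcal D_e(\mathcal T_Q)-\mathcal D_e(\mathcal S_Q)\big]\,dq=O(b_Q).
\]
Each summand is at least $\mathcal D_e(\mathcal T)-\mathcal D_e(\mathcal S)$, which is nonnegative and, by symmetry, independent of $e$. Since $b_Q/|E(Q)|\to0$, this difference vanishes for almost every $q$. Strict convexity then gives \eqref{ST} for single edges.

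Finally, flipping an edge preserves $\mathcal S$, $\mathcal T$ and null sets. The densities $\hat r_\gamma=\E[r_\gamma|\mathcal T]$ therefore satisfy $\hat r_{\gamma+e}(x)=\hat r_e(x)\,\hat r_\gamma(x+e)$. By induction they are all $\mathcal S$-measurable, which proves \eqref{ST}. \hfill$\square$

\end{document}
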